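# Triangles and parity in pseudoline arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiu, Felsner, Scheucher, Schröder and Steiner conjectured that the graph of every simple arrangement of at least seven great pseudocircles has a proper 3-colouring in which antipodal vertices receive the same colour. We show that this fails for infinitely many arrangements. We also show that the triangle flip graph on arrangements of $n$ pseudolines has no Hamilton path when $n$ is a prime power congruent to $1$ modulo $4$.

*Mathematics Subject Classification:* 52C30, 05C15, 05C45.

*Key words:* arrangement graph, commutation class, Gray code, pseudoline, rhombic tiling.

## Introduction

Felsner, Hurtado, Noy and Streinu [6] conjectured that the graph of a simple arrangement of great circles is 3-colourable. Chiu, Felsner, Scheucher, Schröder and Steiner [4] verified this for several classes of arrangements, and proposed stronger statements on the basis of exhaustive computations in small cases. One of these asserts that every simple arrangement of $n\ge 7$ great pseudocircles has an *antipodal* 3-colouring. Equivalently, the graph of every simple arrangement of $n\geq 7$ pseudolines in the projective plane should be 3-colourable.

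Our first main result (Theorem 2.2.3) disproves the antipodal conjecture for $n=26,50,98,\dots$. In these examples, no independent set contains even a third of the vertices. The proof combines three known ingredients:

- a parity count, used in [4] to obtain 4-chromatic plane graphs related to those of Koester [13];
- an arrangement of 26 pseudolines with many triangles [2, 3];
- a doubling construction going back to Harborth [10] and Roudneff [14].

For arithmetic reasons the count never applies to pairwise intersecting pseudocircles on the sphere. Our observation is that it does apply in the projective plane. We also show that, among counterexamples, ours have the fewest possible edges lying on no triangle (Theorem 2.3.2).

The second main result concerns the graph $\mathcal F_n$ of marked arrangements of $n$ pseudolines, two of which are adjacent if they differ by the flip of a triangle. This is the graph of commutation classes of reduced expressions for the longest element of $S_n$. It is $(n-2)$-connected [1], so for $n\ge4$ Fleischner's theorem [8] lists its vertices cyclically with at most two flips between consecutive terms. We show in Theorem 3.2.1 that for infinitely many $n$ there is no listing by single flips, cyclic or otherwise. We know of no earlier infinite family with this property.

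We do not settle the original conjecture of [6], and we do not know whether our counterexamples can be realized by straight lines. Nor do we determine all $n$ for which $\mathcal F_n$ has a Hamilton path.

## 1. Preliminaries

### 1.1 Arrangements and their graphs

A *pseudoline* is a one-sided simple closed curve in the real projective plane. Any two one-sided curves meet, and every other simple closed curve bounds a disc. In particular, a simple closed curve that misses some pseudoline bounds a disc, and a disc contains no pseudoline.

By an *arrangement* we mean a set $\mathcal A$ of $n\geq4$ pseudolines, any two of which meet in exactly one point, where they cross, and no three of which have a common point. It divides the projective plane into vertices, edges and faces. A face with three edges is a *triangle*. The vertices and edges form a connected 4-regular graph $G(\mathcal A)$ with $\binom n2$ vertices and $n(n-1)$ edges. This graph is simple, because two vertices share at most one pseudoline and each pseudoline has at least three vertices.

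The preimages of arrangements on the sphere are the simple arrangements of *great pseudocircles*. Antipodal colourings of the preimage of $\mathcal A$ correspond to colourings of $G(\mathcal A)$.

We call an edge *free* if it lies on no triangle. Write $f(\mathcal A)$ for the number of free edges and $t(\mathcal A)$ for the number of triangles.

**Lemma 1.1.1.** *Let $\mathcal A$ be an arrangement of $n$ pseudolines.*

(i) *No edge lies on two triangles, so that $3t(\mathcal A)+f(\mathcal A)=n(n-1)$.*

(ii) *A vertex lying on $k$ triangles lies on $4-2k$ free edges. Hence the free edges form an edge-disjoint union of cycles.*

(iii) *If $f(\mathcal A)\le5$, then $f(\mathcal A)=5$ when $n\equiv2\pmod 3$, and $f(\mathcal A)\in\{0,3\}$ otherwise. The value $3$ does not occur for $n\geq5$.*

*Proof.* Suppose that an edge $e$ lies on two triangles, and let $A$ and $B$ be the pseudolines crossing it at its ends. Both triangles have $A\cap B$ as their third vertex. Thus both edges of $A$ that meet $e$ end at $A\cap B$, and $A$ has only two vertices. This contradicts $n\ge4$ and proves (i).

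Each triangle at a vertex uses two of the four edges there, so (ii) follows from (i).

By (i), we have $f(\mathcal A)\equiv2\pmod3$ if $n\equiv2\pmod 3$, and $f(\mathcal A)\equiv0\pmod 3$ otherwise. Since $G(\mathcal A)$ is simple, (ii) excludes $f(\mathcal A)=2$.

Finally, suppose that $n\geq5$ and $f(\mathcal A)=3$, so that the free edges form a 3-cycle. If two of them lay on the same pseudoline, then so would the third, forcing $n=4$. The edges therefore lie on three distinct pseudolines, and no other pseudoline meets the cycle. It follows that the cycle bounds a disc. No pseudoline enters the interior of this disc, since it would then be contained in the closed disc. The disc is thus a triangle, a contradiction. ∎

### 1.2 Tilings and flips

Let $P_n$ be a regular $2n$-gon with unit sides, centred at the origin. Its sides have $n$ directions. A *tiling* is an edge-to-edge tiling of $P_n$ by unit rhombi with sides in these directions. Three rhombi around an interior vertex of degree three form a hexagon, and a *flip* replaces them by the other tiling of that hexagon. We take $\mathcal F_n$ to be the graph of tilings and flips.

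In any tiling, the rhombi with a side in a given direction form a ribbon joining two opposite sides of $P_n$. The midlines of the ribbons form the corresponding marked pseudoline arrangement. Given three directions, we may shrink the edges in all other directions to length zero. This produces one of the two tilings of a hexagon, which we call the *restriction* to these directions.

**Proposition 1.2.1** ([5], [7]).

(i) *The tilings of $P_n$ correspond bijectively to the commutation classes of reduced expressions for the longest element of $S_n$, with flips corresponding to long braid moves. In particular, $\mathcal F_n$ is connected.*

(ii) *A tiling is determined by its $\binom n3$ restrictions, and a flip changes exactly one of them.* ∎

Green and Losonczy [9, Theorem 4.1.1] proved the analogue of the first assertion of (ii) for all simply laced Coxeter groups.

## 2. Antipodal colourings

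### 2.1 Arrangements with five free edges

The following count is the one used for the corona construction in [4].

**Proposition 2.1.1.** *Let $\mathcal A$ be an arrangement of $n$ pseudolines with $f(\mathcal A)=5$. Then every independent set in $G(\mathcal A)$ has at most $\frac13\left(\binom n2-1\right)$ vertices, and $G(\mathcal A)$ has chromatic number $4$.*

*Proof.* By Lemma 1.1.1 (ii), the free edges form a single 5-cycle $Z$. The vertices of $Z$ lie on one triangle each, and all other vertices lie on two. Thus every vertex belongs to exactly two members of the family consisting of $Z$ and the triangles.

An independent set $I$ has at most one vertex on each triangle and at most two on $Z$, so $2|I|\le t(\mathcal A)+2$. Now $3t(\mathcal A)=n(n-1)-5$ is odd, and hence so is $t(\mathcal A)$. We conclude that
$$
2|I|\le t(\mathcal A)+1=\frac{n(n-1)-2}{3}.
$$
This is the stated bound, and it shows that three independent sets cannot cover the vertices. Four colours suffice by Brooks' theorem. ∎

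**Remark 2.1.2.** A simple arrangement of $n$ pairwise intersecting pseudocircles on the sphere has $2n(n-1)$ edges, a number never congruent to $2$ modulo $3$. Its edges therefore cannot be partitioned into triangles and one 5-cycle. This is why the argument says nothing about the original conjecture of [6].

### 2.2 First main result

Bartholdi, Blanc and Loisel showed that an arrangement of $n\equiv 2\pmod 6$ pseudolines has at most $(n(n-1)-5)/3$ triangles. We need the fact that this bound is attained for $n=26$.

**Theorem 2.2.1** ([2]; see also [3]). *There is an arrangement of $26$ pseudolines in the projective plane with $215$ triangles.* ∎

Blanc [3] showed that the bound is attained infinitely often. To obtain explicit values of $n$, we give a form of the doubling construction of [10, 14] that keeps track of free edges.

**Lemma 2.2.2.** *Let $\mathcal A$ be an arrangement of $n$ pseudolines, where $n$ is even, and suppose that some $L\in\mathcal A$ contains no free edge. Then there is an arrangement $\mathcal A'$ of $2n-2$ pseudolines with $f(\mathcal A')\le f(\mathcal A)$.*

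*Proof.* Put $m=n-1$, an odd number. A thin neighbourhood of $L$ is a Möbius band, which the other pseudolines cut into rectangles $R_1,\dots,R_m$. Draw these from left to right, with the right end of $R_m$ glued upside down to the left end of $R_1$.

Each rectangle contains one edge of $L$, and this edge has a triangle above it or below it. The triangles of two consecutive edges cannot be on the same side, by Lemma 1.1.1 (i). We may therefore assume that the triangle at $R_j$ is above $L$ for odd $j$ and below $L$ for even $j$.

Replace $L$ by $m$ wires running through the band at heights $1,\dots,m$, as follows. If $j$ is odd, interchange in $R_j$ the wires at heights
$$(1,2),\ (3,4),\ \dots,\ (m-2,m-1),$$
leaving the top wire uncrossed. If $j$ is even, interchange those at heights
$$(2,3),\ (4,5),\ \dots,\ (m-1,m),$$
leaving the bottom wire uncrossed.

This is the odd–even transposition network [12, §5.3.4], in which any two wires cross exactly once. The wire entering at height $i$ leaves at height $m+1-i$, so it closes up to a pseudoline. It crosses each member of $\mathcal A\setminus\{L\}$ once. We obtain an arrangement $\mathcal A'$ of $2m$ pseudolines.

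Every triangle of $\mathcal A$ gives a triangle of $\mathcal A'$. This is clear if the triangle misses $L$. Otherwise it has an edge on $L$, and this edge is replaced by the uncrossed wire in the same rectangle. Thus the old edges that were not free remain so, and the uncrossed wire segments are not free.

Each crossing of two wires is a vertex of two triangles, whose opposite sides lie on the left and right ends of its rectangle. These triangles contain all the remaining edges on the wires.

It remains to consider an edge between heights $i$ and $i+1$ on the common end of two rectangles. Exactly one of the two rectangles interchanges the wires at these heights. This also holds where $R_m$ meets $R_1$, because the gluing replaces $i$ by $m-i$, which has the opposite parity. So this edge is not free either. ∎

**Theorem 2.2.3.** *Let $n=24\cdot2^k+2$, where $k\ge0$. There is an arrangement $\mathcal A$ of $n$ pseudolines such that $G(\mathcal A)$ has chromatic number $4$ and has no independent set containing a third of its vertices. Consequently, there is a simple arrangement of $n$ great pseudocircles with no antipodal 3-colouring.*

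*Proof.* By Proposition 2.1.1, it suffices to find $\mathcal A$ with $f(\mathcal A)=5$. We use induction on $k$. The arrangement in Theorem 2.2.1 has $26\cdot25-3\cdot215=5$ free edges, which deals with $k=0$.

Suppose that $\mathcal A$ has $n=24\cdot2^k+2$ pseudolines and five free edges. As $n>5$, some pseudoline contains no free edge. Lemma 2.2.2 gives an arrangement of $24\cdot2^{k+1}+2$ pseudolines with at most five free edges, and by Lemma 1.1.1 (iii) it has exactly five. ∎

### 2.3 Arrangements with fewer free edges

On the sphere, an arrangement in which every edge lies on exactly one triangle is 3-colourable by the Four Colour Theorem [4]. For the projective plane we use the following result of Inoue, Kawarabayashi, Miyashita, Mohar and Sonobe.

**Theorem 2.3.1** ([11]). *Every cyclically 4-edge-connected cubic graph that embeds in the projective plane, other than the Petersen graph, is 3-edge-colourable.* ∎

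**Theorem 2.3.2.** *Let $\mathcal A$ be an arrangement of $n\ge7$ pseudolines with $f(\mathcal A)<5$. Then $G(\mathcal A)$ is 3-colourable.*

*Proof.* By Lemma 1.1.1, there are no free edges, and each vertex lies on two opposite triangles. Place a node in each triangle, and draw an edge through each vertex joining the nodes of its two triangles. This gives a connected cubic graph $H$ in the projective plane whose line graph is $G(\mathcal A)$. It has $n(n-1)/3>10$ nodes, so it is not the Petersen graph. By Theorem 2.3.1, it is enough to show that every minimal edge cut $K$ of $H$ with $|K|\le3$ has a single node on one side.

Regard $K$ as a set of vertices of $\mathcal A$. As we go around a nontriangular face, the triangles on its edges change sides of the cut exactly at the corners belonging to $K$. Each nontriangular face therefore has an even number of corners in $K$. It follows that there is a simple closed curve $\gamma$ passing alternately through nontriangular faces and vertices of $K$, and passing between the two triangles at each of these vertices.

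The curve $\gamma$ meets at most six pseudolines, so it bounds a disc $D$. Its vertices form an edge cut of $H$, separating the triangles inside $D$ from those outside. By minimality, this cut is $K$.

The pseudolines cross $\gamma$ at most six times in total, and each pseudoline meeting $D$ crosses $\gamma$ at least twice. Hence at most three pseudolines meet $D$, and the closed disc contains at most three vertices. It thus contains only one triangle, as required. ∎

## 3. Hamilton paths in the flip graph

By Proposition 1.2.1, the graph $\mathcal F_n$ is connected and bipartite: two tilings are in the same class precisely when they differ in an even number of restrictions. We will compare the sizes of the two classes by counting modulo a prime.

### 3.1 Symmetric tilings

Let $\rho$ be the rotation through $2\pi/n$, and let $\eta$ be the rotation through $\pi$. These act as commuting automorphisms of $\mathcal F_n$. A half-turn interchanges the two tilings of a hexagon, so $\eta$ changes every restriction of a tiling. In particular, $\eta$ fixes no tiling when $n\geq3$.

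**Lemma 3.1.1.** *If $n\ge3$ is odd, then exactly two tilings of $P_n$ are fixed by $\rho$, and $\eta$ interchanges them.*

*Proof.* The $2n$ unit vectors parallel to the sides of $P_n$ form two orbits $O$ and $-O$ under $\rho$. Since $n$ is odd, each orbit contains exactly one vector in each direction.

Let $T$ be a tiling fixed by $\rho$. Neither a rhombus nor an edge is invariant under $\rho$, so the origin is a vertex of $T$. The edges leaving it form a nonempty $\rho$-invariant set, which contains $O$ or $-O$.

We claim that at most one tiling has all the vectors of $O$ as edges leaving the origin. Let $u,v,w$ be distinct members of $O$. The restriction of such a tiling to their directions has a vertex with outgoing edges $u,v,w$.

One of the two tilings of the hexagon has outgoing edges $a,b,c$, say, at its interior vertex. Its four vertices of degree three then have outgoing edges
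$$
\{a,b,c\},\quad\{-a,b,c\},\quad\{a,-b,c\},\quad\{a,b,-c\}.
$$
The other tiling has the negatives of these four sets. Each of the eight choices of signs thus occurs in exactly one of the two tilings, so $u,v,w$ determine the restriction. The claim follows from Proposition 1.2.1 (ii). The same argument applies to $-O$, so $\rho$ fixes at most two tilings.

For existence, consider the lines $\langle x,u\rangle=1$ with $u\in O$. No two are parallel, and no three are concurrent, since all are tangent to the unit circle. The dual tiling has a vertex
$$
\frac12\sum_{u\in O}\operatorname{sgn}\bigl(\langle x,u\rangle-1\bigr)\,u
$$
for each region of this line arrangement, where $x$ is any point of the region. This tiling is fixed by $\rho$, and its image under $\eta$ is a second such tiling. ∎

### 3.2 Second main result

**Theorem 3.2.1.** *Let $n\geq5$ be a power of a prime $p$, and suppose that $n\equiv1\pmod4$. Then the sizes of the two classes of $\mathcal F_n$ differ by an even number congruent to $\pm2$ modulo $p$. In particular, $\mathcal F_n$ has neither a perfect matching nor a Hamilton path.*

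*Proof.* An automorphism of a connected bipartite graph either preserves or interchanges the two classes. Since $\rho$ has odd order, it preserves them. The hypothesis on $n$ makes $\binom n3$ even, so $\eta$ preserves them too.

As $\eta$ is an involution without fixed points, both classes have even size. Furthermore, the two tilings of Lemma 3.1.1 lie in the same class. Every other orbit of $\rho$ lies in a single class and has size divisible by $p$. The sizes of the classes are therefore congruent to $2$ and to $0$ modulo $p$.

Since $p$ is odd, the difference of the sizes is nonzero, and being even it is at least two in absolute value. A perfect matching would require equal sizes, and a Hamilton path would require sizes differing by at most one. ∎

For these values of $n$, the bound of two flips per step that follows from [1] and [8] is therefore best possible. If $n\equiv3\pmod4$, then $\binom n3$ is odd and $\eta$ interchanges the two classes, so that no obstruction of this kind exists.
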